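# Regularity and sharp propagation of chaos in deterministic mean-field control without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the optimal control of nonlocal continuity equations with control-affine dynamics and a strongly convex control cost. We assume no convexity in the state or the measure, no smallness and no controllability. For a dense set of initial measures, we prove that the optimal control is a unique Lipschitz feedback. If the Hamiltonian is smooth, this set is $W_\infty$-open. On it, the value function solves the Hamilton–Jacobi equation classically and equals the $N$-agent value exactly, and optimal $N$-agent trajectories converge at the central limit rate.

For analytic data, every optimal flow enters this set instantly, and all optimal $N$-agent controls are Lipschitz feedbacks at positive times, uniformly in $N$. This part holds in Banach spaces. For $C^\infty$ data it fails: the feedback is Hölder of every order below $1/2$, and in general no better.

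## 1. Introduction

### 1.1 The problem and previous results

We minimise

$$\int_t^T\!\!\int\big(\psi(\alpha)+\ell(s,x,\mu_s)\big)\,d\mu_s\,ds+\int g(x,\mu_T)\,d\mu_T$$

over feedbacks $\alpha(s,x)$, subject to

$$\partial_s\mu_s+\operatorname{div}\big((b(s,x,\mu_s)+\sigma(s,x,\mu_s)\alpha)\mu_s\big)=0. \tag{1}$$

Almi, Durastanti and Solombrino [1] prove a Pontryagin principle for such systems on convex subsets of Banach spaces. They assume that the feedback lies in a compact subset of $C^1_b$, and they raise the problem of deriving Lipschitz regularity from optimality. Their models are underactuated: the agents' labels are not controlled, and $\sigma$ may vanish. Two basic questions are whether optimal controls are regular feedbacks, and how well they describe the optimal $N$-agent system.

**Regularity.** For $\sigma=\mathrm{Id}$, Bonnet and Rossi [5] obtain a Lipschitz optimal feedback under a coercivity assumption, which holds when the convexity constant of $\psi$ exceeds a threshold. Displacement convexity also gives regularity [13]. The sequel [2] to [1] obtains optimality conditions for irregular controls. For fully actuated Tonelli Lagrangians, Lipschitz regularity at intermediate times goes back to Mather [15, 4]. For a class of degenerate analytic single-agent systems, [14] proves qualitatively that optimal trajectories do not branch.

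**Convergence.** Without convexity, $N$-agent optimisers converge along subsequences, with no rate [12, 10]. Rates for the values are in [11], and in [17] for the diffusive problem. Equality of the $N$-agent and mean-field values is known under convexity conditions (see [11]).

With nondegenerate idiosyncratic noise and full actuation much more is known. Building on [6], Cardaliaguet and Souganidis [9] found an open dense *region of strong regularity* on which propagation of chaos is quantitative. Sharp rates on this region are in [8]. That theory uses parabolic regularity.

This paper constructs the region of strong regularity without noise and for arbitrary $\sigma$ (Theorems A and B). It also determines the optimal regularity of the feedback for arbitrary initial data (Theorem C). To my knowledge these results are new.

### 1.2 Setting

Let $E$ be a separable Banach space and $\mathcal P$ the set of probability measures on $E$ with bounded support. Let $U\subset\mathbb R^m$ be nonempty, closed and convex. Let $\psi:U\to\mathbb R$ be continuous, with $\psi-\frac\lambda2|\cdot|^2$ convex for some $\lambda>0$. The map

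$$a(q)=\operatorname*{argmax}_{u\in U}\,\{q\cdot u-\psi(u)\}$$

is then $1/\lambda$-Lipschitz.

A function $\varphi(t,x,\mu)$ has flat derivative $\delta\varphi$ if

$$\varphi(t,x,\nu)-\varphi(t,x,\mu)=\int_0^1\!\!\int\delta\varphi\big(t,x,\mu+\theta(\nu-\mu),y\big)\,d(\nu-\mu)(y)\,d\theta .$$

Put $\partial_\mu\varphi(t,x,\mu)(y)=\partial_y\delta\varphi$. We say $\varphi\in\mathcal C^{1,1}$ if $\varphi,\partial_x\varphi,\partial_\mu\varphi$ exist, are bounded, and are Lipschitz in all variables, with the distance $W_1$ on measures. Throughout we assume:

**(H1)** $b,\sigma,\ell,g\in\mathcal C^{1,1}$.

In $\mathbb R^n$, global boundedness can be arranged by a cutoff whenever trajectories stay in a fixed ball.

A *process* on a probability space $\Omega$ consists of $Y\in L^\infty(\Omega;E)$, a bounded measurable control $v:[t,T]\times\Omega\to U$, and the solution of

$$\dot X_s=b(s,X_s,\mu_s)+\sigma(s,X_s,\mu_s)v_s,\qquad X_t=Y,\qquad \mu_s=\operatorname{Law}X_s .$$

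Its cost is

$$J_t(Y,v)=\mathbb E\Big[\int_t^T\big(\psi(v_s)+\ell(s,X_s,\mu_s)\big)ds+g(X_T,\mu_T)\Big].$$

It is *optimal on $\Omega$* if $v$ minimises $J_t(Y,\cdot)$. The choice $\Omega_N=\{1,\dots,N\}$ with the uniform measure is the $N$-agent problem, with value $V^N(t,y_1,\dots,y_N)$.

The mean-field value $\mathcal V(t,\mu)$ is the infimum over all spaces and all processes with $Y\sim\mu$. A process attaining it is *mean-field optimal*. Every copy of such a process, meaning a process with the same law, is optimal on its own space.

In $\mathbb R^n$ this is the problem (1) over bounded Borel feedbacks. Indeed, a solution of (1) lifts to a process of equal cost by the superposition principle [3, Theorem 8.2.1]. Conversely, $\alpha(s,x)=\mathbb E[v_s\mid X_s=x]$ costs no more than $v$, by Jensen's inequality.

Fix a bound $R$ for the controls under study, with $R=\max_U|u|$ if $U$ is compact. Constants $C,c$ depend only on the data and $R$ unless stated otherwise. We write $\|v\|$ for the norm in $L^2([t,T]\times\Omega)$.

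**Definition.** An optimal process $(X,u)$ has *quadratic growth* at time $t$, with constant $\Lambda\ge1$, if

$$\|v-u\|^2\le\Lambda\big(J_t(X_t,v)-J_t(X_t,u)\big)\qquad\text{for all controls with }|v|\le R. \tag{QG}$$

A pair $(t,\mu)\in[0,T)\times\mathcal P$ is *$\Lambda$-regular* if it has a mean-field optimal process all of whose copies satisfy (QG). Let $\mathcal O$ be the set of pairs that are $\Lambda$-regular for some $\Lambda$.

Condition (QG) is a global form of the coercivity assumed in [5]. Here it will be a conclusion.

### 1.3 Results

**Theorem A (regularity on a dense set).** *Let $E=\mathbb R^n$ and let $U$ be compact.*

1. *For every $(t,\mu)$ with $t<T$ and every $\varepsilon\in(0,1]$, there is $\nu$ with $W_\infty(\mu,\nu)\le\varepsilon$ such that $(t,\nu)$ is $C/\varepsilon$-regular.*

*Now let $(t,\mu)$ be $\Lambda$-regular.*

2. *The optimal process is unique in law, and $(s,\mu_s)$ is $\Lambda$-regular for $t\le s<T$. Moreover $u_s=\alpha(s,X_s)$, where $\alpha:[t,T]\times\mathbb R^n\to U$ is continuous and $C\Lambda$-Lipschitz in $x$.*

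3. *There is a Lipschitz map $p(t,\mu,\cdot)$ on $\operatorname{supp}\mu$ such that, for every $\nu\in\mathcal P$ and every coupling $\pi$ of $\mu$ and $\nu$,*
$$\Big|\mathcal V(t,\nu)-\mathcal V(t,\mu)-\int p(t,\mu,x)\cdot(y-x)\,d\pi\Big|\le C\Lambda\int|x-y|^2d\pi .$$

4. *If $\mu=\frac1N\sum\delta_{y_i}$, then $V^N(t,y)=\mathcal V(t,\mu)$. For arbitrary initial positions, the empirical measure $\mu^N_s$ of any optimal $N$-agent trajectory satisfies*
$$\sup_sW_2(\mu^N_s,\mu_s)\le C\Lambda^{3/2}\,W_2(\mu_t^N,\mu).$$

Section 2 gives an a priori bound $\rho_0$ for all costates. Put $\rho=\rho_0\sup|\sigma|$, and let $B_\rho\subset\mathbb R^m$ be the closed ball of radius $\rho$.

**(H2)** The derivatives $\partial_x\varphi,\partial_\mu\varphi$ of the data belong to $\mathcal C^{1,1}$, with $(x,y)$ as space variable, and $a$ is $C^{1,1}$ near $B_\rho$.

The condition on $a$ holds for barrier costs such as $\psi=-\sqrt{1-|u|^2}$, for any $\sigma$. It also covers the unconstrained cost $|u|^2/2$ when $\sigma=\sigma(t)$. In that case $\rho$ does not depend on $U$ and optimal controls satisfy $|u|\le\rho$, so one may take $U=B_{\rho+1}$.

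Define

$$\mathfrak d(\nu|\mu)=W_2(\nu,\mu)+\max_{y\in\operatorname{supp}\nu}\operatorname{dist}(y,\operatorname{supp}\mu)\le2W_\infty(\nu,\mu).$$

**Theorem B (the region of strong regularity).** *Let $E=\mathbb R^n$, let $U$ be compact, assume* (H2)*, and let $(t,\mu)\in\mathcal O$. Constants may depend on $(t,\mu)$.*

1. *There are $\delta>0$ and $\Lambda'$ such that $(s,\nu)$ is $\Lambda'$-regular whenever $|s-t|+\mathfrak d(\nu|\mu)<\delta$. Thus $\mathcal O$ is open and dense for $W_\infty$.*

2. *$\mathcal V$ is differentiable in time at $(t,\mu)$, and*
$$\partial_t\mathcal V(t,\mu)+\int\min_{u\in U}\big\{p(t,\mu,x)\cdot(b+\sigma u)+\psi(u)+\ell\big\}\,d\mu(x)=0 .$$

3. *Let $(X^i,u^i)$ be independent copies of the optimal process. Let $(X^{N,i},u^{N,i})_{i\le N}$ be any measurably chosen $N$-agent optimum starting from $(X^i_t)_{i\le N}$. Then*
$$\mathbb E\,\frac1N\sum_{i=1}^N\Big(\sup_s|X^{N,i}_s-X^i_s|^2+\int_t^T|u^{N,i}_s-u^i_s|^2ds\Big)\le\frac CN .$$
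*With probability at least $1-Ce^{-cN}$, we have $V^N(t,X^1_t,\dots,X^N_t)=\mathcal V(t,\frac1N\sum\delta_{X^i_t})$.*

The rate $1/N$ is already optimal for uncontrolled systems.

For arbitrary initial data we consider three optional hypotheses. In the first two, each datum has the form

$$\varphi(t,x,\mu)=F\Big(t,x,\int K(x,y)\,d\mu(y)\Big),$$

with $K$ Banach-valued.

**(Sm)** $F$ and $K$ are smooth with bounded derivatives of every order, and $a$ is smooth near $B_\rho$.

**(An)** All trajectories from $X_0$ with $|v|\le R$ stay in a closed set $\mathcal K\subset E$. For some $r>0$, the maps $K,F,a$ have bounded holomorphic extensions to the complex $r$-neighbourhoods of, respectively,

$$\mathcal K^2,\qquad\Big\{\big(t,x,\textstyle\int K(x,\cdot)d\mu\big):t\in[0,T],\ x\in\mathcal K,\ \operatorname{supp}\mu\subset\mathcal K\Big\},\qquad B_\rho .$$

**(Full)** $|a(-\sigma^*p)-a(-\sigma^*p')|\ge c|p-p'|$ for $|p|,|p'|\le\rho_0$, uniformly in $(t,x,\mu)$.

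Hypothesis (An) puts no rank condition on $\sigma$. With analytic ingredients and quadratic control cost, it covers the leader–follower model of [1], with $\mathcal K$ a bounded part of the convex state space. It also covers the entropic replicator model of [1], for continuous strategy densities in the supremum norm.

**Theorem C (every optimal control).** *Let $E$ and $U$ be as in §1.2. Let $(X,u)$, with $|u|\le R$, be optimal on $[0,T]$ for the mean-field problem or for the $N$-agent problem. Then $u_\tau=\alpha(\tau,X_\tau)$ for $0<\tau<T$, where on $\operatorname{supp}\mu_\tau$:*

1. *$\alpha(\tau,\cdot)$ is $\frac13$-Hölder.*
2. *Under* (Sm)*, it is $\theta$-Hölder for every $\theta<\frac12$.*
3. *Under* (An) *or* (Full)*, there is $\kappa$ such that* (QG) *holds at time $\tau$ with $\Lambda=C\tau^{-\kappa}$, and $\alpha(\tau,\cdot)$ is $C\tau^{-\kappa}$-Lipschitz. In the mean-field case, $(\tau,\mu_\tau)\in\mathcal O$.*

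*The constants do not depend on $N$, on the optimiser, or on the initial data (given $\mathcal K$). In 1 and 2 they are locally uniform in $\tau\in(0,T)$.*

Section 7 shows that the exponents are sharp, that the blow-up at $\tau=0$ occurs, and that $\mathcal O$ need not be $W_2$-open.

**Borrowed ideas.** We use Lions' lift to random variables and Sznitman's coupling [18]. In finite dimensions, the passage from a proximal subgradient to local smoothness is known [7]. The case (Full) is a variant of Mather's argument, and the case (An) is a quantitative, dimension-free form of the unique continuation used in [14].

## 2. A quantitative maximum principle

We write $\|H\|_p$ for the norm in $L^p(\Omega)$ and introduce the random variable

$$[H]=|H|+\|H\|_2 .$$

The symbol $|v|_{L^2}$ denotes the norm in time only, and a tilde denotes an independent copy. We enlarge probability spaces by gluing when needed.

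We use Gronwall's lemma in the following form. If $|\dot H_s|\le C(|H_s|+\|H_s\|_p)+r_s$ with $p\in\{1,2\}$, then for any time $s_0$,

$$\sup_s|H_s|\le C(k+\|k\|_p),\qquad k=|H_{s_0}|+\int r_s\,ds. \tag{2}$$

To see this, apply the usual lemma first in $L^p$ and then pointwise.

Put $f=b+\sigma v$. The *costate* of a process is the $E^*$-valued solution of the linear equation

$$-\dot P=\partial_xf(X,\mu,v)^*P+\partial_x\ell(X,\mu)+\tilde{\mathbb E}\big[\partial_\mu f(\tilde X,\mu,\tilde v)(X)^*\tilde P+\partial_\mu\ell(\tilde X,\mu)(X)\big],$$

$$P_T=\Gamma(X_T):=\partial_xg(X_T,\mu_T)+\tilde{\mathbb E}\,\partial_\mu g(\tilde X_T,\mu_T)(X_T).$$

Gronwall's lemma gives $|P|\le\rho_0$, for a constant $\rho_0\ge1$. Hence $q:=-\sigma^*P$ lies in $B_\rho$.

Write the system for $Z=(X,P)$ as $\dot Z=\mathbb G(s,Z,v)$, and set $\mathbb F(s,Z)=\mathbb G(s,Z,a(q))$. For bounded costates and controls, (H1) gives

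$$|\mathbb G(s,Z,v)-\mathbb G(s,Z',v')|\le C([Z-Z']+[v-v']).$$

The analogous bounds hold for $\mathbb F$, $q$ and $\Gamma$. Finally, let $I_t=J_t-\mathbb E\int_t^T\psi(v)\,ds$.

**Lemma 1.** *For two processes $(Y,v)$, $(Y',v')$ on $\Omega$, put $d=|Y'-Y|+|v'-v|_{L^2}$. Then*

$$\sup_s\big(|Z'_s-Z_s|+|q'_s-q_s|\big)\le C[d]. \tag{3}$$

*Along the segment $(Y^\theta,v^\theta)$ joining them,*

$$\frac d{d\theta}I_t(Y^\theta,v^\theta)=\mathbb E\langle P^\theta_t,Y'-Y\rangle-\mathbb E\int_t^Tq^\theta\cdot(v'-v)\,ds. \tag{4}$$

*Consequently,*

$$\Big|I_t(Y',v')-I_t(Y,v)-\mathbb E\langle P_t,Y'-Y\rangle+\mathbb E\int_t^Tq\cdot(v'-v)\,ds\Big|\le C\|d\|_2^2. \tag{5}$$

*Proof.* For (3), apply (2) forwards to the states and then backwards to the costates.

The derivative $H=\partial_\theta X^\theta$ solves

$$\dot H=\partial_xf\,H+\tilde{\mathbb E}\big[\partial_\mu f(X^\theta,\mu^\theta,v^\theta)(\tilde X^\theta)\tilde H\big]+\sigma(v'-v),\qquad H_t=Y'-Y.$$

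By Fubini's theorem,

$$\frac d{ds}\mathbb E\langle P^\theta,H\rangle=-\partial_\theta\mathbb E\,\ell-\mathbb E\,q^\theta\cdot(v'-v),\qquad \mathbb E\langle P_T^\theta,H_T\rangle=\partial_\theta\mathbb E\,g .$$

Integrating in $s$ gives (4). Then (3) and (4) give (5). ∎

**Lemma 2.** *Let a process have excess $e=J_t(Y,v)-\inf_{v'}J_t(Y,v')$. Then*

$$\|v-a(q)\|^2\le Ce. \tag{6}$$

*Let $\bar Z$ solve $\dot{\bar Z}=\mathbb F(s,\bar Z)$ on an interval $\mathcal I\subset[t,T]$, with $|\bar P|\le\rho_0+1$, and put $\bar u=a(\bar q)$. For every $s_0\in\mathcal I$,*

$$\sup_{s\in\mathcal I}\|Z_s-\bar Z_s\|_2+\|v-\bar u\|_{L^2(\mathcal I\times\Omega)}\le C\big(\|Z_{s_0}-\bar Z_{s_0}\|_2+\sqrt e\big). \tag{7}$$

*Proof.* Put $v^\theta=v+\theta(a(q)-v)$ for $\theta\in[0,1]$. These controls are bounded in terms of $R$. Strong convexity gives

$$\psi(v^\theta)-q\cdot v^\theta\le\psi(v)-q\cdot v-\tfrac{\theta\lambda}2|v-a(q)|^2 .$$

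By (5), $-e\le(-\theta\lambda/2+C\theta^2)\|v-a(q)\|^2$. A small fixed $\theta$ gives (6).

Now $\dot Z=\mathbb F(s,Z)+r$ with $|r_s|\le C[v_s-a(q_s)]$. So (7) follows from (2) and (6). ∎

For $e=0$ this is the maximum principle: an optimal process satisfies $u=a(q)$ and $\dot Z=\mathbb F(s,Z)$. We always take this version of $u$, which is Lipschitz in time.

We record one further inequality. If $u=a(q)$ and $u'=a(q')$, the definition of $a$ gives

$$0\le\psi(u')-\psi(u)-q\cdot(u'-u)\le(q'-q)\cdot(u'-u). \tag{8}$$

## 3. From quadratic growth to pointwise stability

Optimality and (QG) pass to all later times with the same constant, because a competitor can be extended backwards by $u$.

**Lemma 3.** *Let $(X,u)$ be optimal on $\Omega$ and satisfy* (QG) *at time $t$. Let $(Y,v)$ be a process on $\Omega$, and put $\delta=\|Y-X_t\|_2$. Then*

$$J_t(Y,v)\ge J_t(X_t,u)+\mathbb E\langle P_t,Y-X_t\rangle-C\Lambda\delta^2+\frac{\|v-u\|^2}{2\Lambda}, \tag{9}$$

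$$J_t(Y,u)\le J_t(X_t,u)+\mathbb E\langle P_t,Y-X_t\rangle+C\delta^2. \tag{10}$$

*If $(Y,v)$ is also optimal on $\Omega$, with state and costate $Z'$, then $D=\sup_s(|Z'_s-Z_s|+|q'_s-q_s|+|v_s-u_s|)$ satisfies*

$$\|D\|_2\le C\Lambda\delta,\qquad D\le C\Lambda\big(|Y-X_t|+\Lambda\delta\big)\quad\text{a.s.} \tag{11}$$

*Proof.* Inequality (10) is a case of (5). For (9), apply (5) at $(X_t,v)$ to the increment $Y-X_t$. By (3), the costate of $(X_t,v)$ is within $C\|v-u\|$ of $P_t$ in $L^2$. Now use (QG) and Young's inequality.

If $v$ is optimal, then $J_t(Y,v)\le J_t(Y,u)$, so $\|v-u\|\le C\Lambda\delta$. With (3), this gives the first bound in (11).

For the second bound, we exchange the two controls on an arbitrary event $A$. Put $w=1_A(v-u)$. The controls $u+w$ and $v-w$ are admissible, and

$$\psi(u+w)+\psi(v-w)=\psi(u)+\psi(v).$$

Add (QG) for $u+w$ to the inequality $J_t(Y,v-w)\ge J_t(Y,v)$. By (4),

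$$\frac{\|w\|^2}\Lambda\le\int_0^1\mathbb E\int_t^T\big(q^{\,Y,\;v-w+\theta w}-q^{\,X_t,\;u+\theta w}\big)\cdot w\,ds\,d\theta,$$

where the superscripts indicate the initial state and the control.

The two controls in this formula differ by $1_{A^c}(v-u)$. So (3) bounds the bracket, on $A$, by $C(|Y-X_t|+\Lambda\delta)$. Hence

$$\mathbb E\big[1_A|v-u|_{L^2}^2\big]\le C\Lambda\,\mathbb E\big[1_A(|Y-X_t|+\Lambda\delta)\,|v-u|_{L^2}\big].$$

Since $A$ is arbitrary, $|v-u|_{L^2}\le C\Lambda(|Y-X_t|+\Lambda\delta)$ almost surely. Applying (3) again completes the proof. ∎

The *path support* $S$ of an optimal process is the support of the law of $(X,P,q,u)$ in the space of continuous paths. We write $x^\gamma$ and $u^\gamma$ for the state and control components of $\gamma\in S$.

**Lemma 4.** *Let $(t,\mu)$ be $\Lambda$-regular, with path support $S$. Let $S'$ be the path support of a mean-field optimal process from $(t,\nu)$. For all $\gamma\in S$ and $\gamma'\in S'$,*

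$$\|\gamma-\gamma'\|_\infty\le C\Lambda\big(|x_t^\gamma-x_t^{\gamma'}|+\Lambda W_2(\mu,\nu)\big). \tag{12}$$

*Proof.* Let $\pi_1$ be a coupling of the two path laws that is $W_2$-optimal at time $t$, and let $\pi_2$ be their product. Apply (11) to the coupling $(1-\eta)\pi_1+\eta\pi_2$. The resulting bound holds $\pi_2$-almost everywhere, hence on $S\times S'$ by continuity. Let $\eta\to0$. ∎

## 4. Proof of Theorem C

### 4.1 Quadratic growth

**Lemma 5.** *Let $f$ be Banach-valued and holomorphic near the disc $|z|\le5h$, with $\|f\|\le M$ on the disc. Let $\mathcal I\subset[-h,h]$ be a closed interval of length $l$. For every integer $n\ge1$,*

$$\sup_{[-h,h]}\|f\|\le(11h/l)^n\sup_{\mathcal I}\|f\|+2^{-n}M .$$

*Proof.* Interpolate $f$ at $n+1$ equally spaced points of $\mathcal I$, including its endpoints. On $[-h,h]$, the moduli of the Lagrange basis polynomials sum to at most

$$\sum_{j=0}^n\frac{(2hn/l)^n}{j!\,(n-j)!}=\frac{(4hn/l)^n}{n!}\le(11h/l)^n .$$

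Hermite's contour formula on $|z|=5h$ bounds the remainder by $\frac54\,2^{-n-1}M$. ∎

Let $(X,u)$ be optimal on $[0,T]$ on any space $\Omega$. Let $v$ be a control on $[\tau,T]$ with $|v|\le R$, and extend it by $u$ on $[0,\tau)$. The resulting process has state and costate $Z'=(X',P')$, with $X'=X$ on $[0,\tau]$. Its excess on $[0,T]$ is

$$e=J_\tau(X_\tau,v)-J_\tau(X_\tau,u).$$

We must prove $\|v-u\|^2\le C\tau^{-\kappa}e$.

**The case (Full).** On $[0,\tau]$ we have $v=a(q)$, so (6) gives $\int_0^\tau\|P'_s-P_s\|_2^2\,ds\le Ce$. At some $s_0\le\tau$, therefore, $\|Z'_{s_0}-Z_{s_0}\|_2^2\le Ce/\tau$. Then (7) gives the claim with $\kappa=1$.

**The case (An).** Consider any $s_0\in[0,T]$ and any $Z^0=(X^0,P^0)$ with $X^0\in\mathcal K$ and $|P^0|\le\rho_0$. The field $\mathbb F$ is built from $F$, $K$, their first derivatives, $a$, products and expectations. By Cauchy's estimates, these functions are bounded and Lipschitz on the complex $r/2$-neighbourhoods in (An).

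The same formula therefore defines $\mathbb F$ on a ball of fixed radius about $(s_0,Z^0)$ in the complexification of $\mathbb R\times L^\infty(\Omega;E\times E^*)$. On the union of these balls, $\mathbb F$ is holomorphic and bounded, and $|\mathbb F(s,Z)-\mathbb F(s,Z')|\le C[Z-Z']$.

Picard iteration now gives $h=T/L$, with $L$ an integer independent of $\Omega$, such that the solution through $(s_0,Z^0)$ is holomorphic near $|s-s_0|\le5h$ and has $|P|\le\rho_0+1$ there. By Gronwall's lemma along rays, two such solutions stay within $C$ times their initial $L^2$ distance.

Since (QG) passes to later times, we may assume $\tau\le h$. Put

$$\Delta=\sup_{s\le T}\|Z'_s-Z_s\|_2,\qquad d(s)=\sup_{s'\le s}\|X'_{s'}-X_{s'}\|_2 .$$

Both costates satisfy the terminal condition given by $\Gamma$. So (7), with $s_0=T$ and $\bar Z=Z$, gives

$$\Delta+\|v-u\|\le C_0\big(d(T)+\sqrt e\big). \tag{13}$$

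For $0\le j<L$, let $Z^j$ be the holomorphic solution through $(jh,Z'_{jh})$. The optimal trajectory $Z$ also extends holomorphically to $|s-jh|\le5h$. On this disc, the $L^2$-valued function $f_j=X^j-X$ is bounded by $C\Delta$. By (7),

$$\|f_j(s)-(X'_s-X_s)\|_2\le C\sqrt e\qquad\text{for } s\in[0,T],\ |s-jh|\le h .$$

Apply Lemma 5 to $f_0$ with $\mathcal I=[0,\tau]$, and to $f_j$ with $\mathcal I=[(j-1)h,jh]$ for $j\ge1$. For any positive integers $n_0,\dots,n_{L-1}$ we get

$$d(h)\le C(11h/\tau)^{n_0}\sqrt e+C2^{-n_0}\Delta,$$

$$d((j+1)h)\le11^{n_j}\big(d(jh)+C\sqrt e\big)+C2^{-n_j}\Delta .$$

Choose $n_{L-1},\dots,n_0$, in this order, so that for every $j$,

$$C\,2^{-n_j}\,11^{\,n_{j+1}+\dots+n_{L-1}}\le\frac1{2LC_0}.$$

These choices do not depend on $\tau$. Iterating gives

$$d(T)\le C\tau^{-n_0}\sqrt e+\frac\Delta{2C_0}.$$

Inserting this in (13) proves the claim with $\kappa=2n_0$.

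### 4.2 The Lipschitz bound

In the mean-field case, §4.1 applies to every copy of the process, so $(\tau,\mu_\tau)$ is $C\tau^{-\kappa}$-regular. Lemma 4 with $S'=S$ gives the Lipschitz bound.

For $N$ agents, transposing agents $i$ and $j$ gives another optimal process on $\Omega_N$. The first bound in (11) gives

$$\sqrt{2/N}\,|u^i_\tau-u^j_\tau|\le C\tau^{-\kappa}\sqrt{2/N}\,|X^i_\tau-X^j_\tau| .$$

This proves part 3.

### 4.3 The Hölder bounds

Take $k=1$ under (H1), and any $k\ge1$ under (Sm). Solutions of $\dot Z=\mathbb F(s,Z)$ that start with $|P|\le\rho_0$ exist for a uniform time $h$, with $|P|\le\rho_0+1$. For small $h$, their controls are uniformly $C^{k-1,1}$ in time. Under (Sm) this follows by differentiating the equation.

Let $(X,u)$ and $(X',u')$ be optimal on the same space. Start from $X_0$, and use the control $v$ equal to $u$ before $\tau$ and to $u'$ afterwards. By (4) and the optimality of $u'$, its excess satisfies

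$$e=J_\tau(X_\tau,u')-J_\tau(X_\tau,u)\le2\rho_0\|X_\tau-X'_\tau\|_1 .$$

Let $\bar Z$ solve $\dot{\bar Z}=\mathbb F(s,\bar Z)$ and agree at time $\tau$ with the state and costate of this process. Put $l_0=\min(h,\tau,T-\tau)$ and $Q=\int_{\tau-l_0}^{\tau+l_0}|v-\bar u|^2ds$. By (7), $\mathbb E\,Q\le Ce$.

Suppose $\phi$ is bounded in $C^{k-1,1}$ on an interval of length $l$ with endpoint $\tau$. Taylor's formula and the equivalence of norms on polynomials give

$$|\phi(\tau)|\le C\big(l^{-1/2}|\phi|_{L^2}+l^k\big).$$

Apply this to $u-\bar u$ on the left of $\tau$ and to $u'-\bar u$ on the right. The jump $\beta=|u_\tau-u'_\tau|\le2R$ then satisfies

$$\beta\le C\big(\sqrt{Q/l}+l^k\big)\qquad\text{for all }0<l\le l_0 .$$

Taking $l=c\,l_0\beta^{1/k}$ with $c$ small gives $l_0\beta^{2+1/k}\le CQ$. Hence

$$\mathbb E|u_\tau-u'_\tau|^{2+1/k}\le\frac C{l_0}\,\mathbb E|X_\tau-X'_\tau|. \tag{14}$$

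For $N$ agents, apply (14) to a transposition.

In the mean-field case, let $\mathsf m$ be the path law and let $\gamma\ne\gamma'$ lie in $S$. Let $\mathsf m_1,\mathsf m_2$ be the normalised restrictions of $\mathsf m$ to small disjoint balls around them. For small $\eta>0$,

$$(\mathrm{id},\mathrm{id})_\#(\mathsf m-\eta\mathsf m_1-\eta\mathsf m_2)+\eta(\mathsf m_1\otimes\mathsf m_2+\mathsf m_2\otimes\mathsf m_1)$$

couples $\mathsf m$ with itself. Apply (14), divide by $2\eta$, and shrink the balls.

In both cases the control is Hölder in the state, with exponent $k/(2k+1)$. This proves parts 1 and 2. ∎

## 5. Proof of Theorem A

In Sections 5 and 6, $E=\mathbb R^n$ and $U$ is compact.

**Lemma 6.** *Mean-field optimal processes exist. For $M>0$, the functional $J_t(Y,v)+M\|Y-Y_0\|_2^2$ has a minimiser among all triples $(Y_0,Y,v)$ with $Y_0\sim\mu$, on all spaces. It can be chosen with $|Y-Y_0|\le\rho_0/M$.*

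*Proof.* By (4), $J_t$ is $\rho_0$-Lipschitz in $Y$ for the $L^1$ norm. So replacing $Y$ by $Y_0$ on the event $\{|Y-Y_0|>\rho_0/M\}$ does not increase the functional.

Give $L^2(t,T;U)$ the weak topology, which is compact and metrisable. A minimising sequence of triples can now be taken with values in a fixed compact metric space. By the Prokhorov and Skorokhod theorems, we may assume that $(Y_0^k,Y^k,v^k)\to(Y_0,Y,v)$ almost surely. The states satisfy

$$\|X^k_s-X_s\|_1\le\|Y^k-Y\|_1+C\int_t^s\|X^k_r-X_r\|_1\,dr+\Big\|\int_t^s\sigma(r,X_r,\mu_r)(v^k_r-v_r)\,dr\Big\|_1 .$$

The last term is bounded and tends to zero for each $s$. So $X_s^k\to X_s$ in $L^1$, and $I_t$ converges. The control cost is lower semicontinuous by convexity and Fatou's lemma.

The same argument with $Y=Y_0$ proves the first assertion. ∎

**Lemma 7.** *Let $(X,u)$ be a process from time $t$, and let $\zeta\in L^\infty(\Omega;\mathbb R^n)$. Suppose that for every copy of $(X,u,\zeta)$, and every process $(Y,v)$ on the same space,*

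$$J_t(Y,v)\ge J_t(X_t,u)+\mathbb E\,\zeta\cdot(Y-X_t)-M\|Y-X_t\|_2^2. \tag{15}$$

*Then $(X,u)$ is mean-field optimal, and all its copies satisfy* (QG) *with $\Lambda=C(1+M)$.*

*Proof.* Taking $Y=X_t$ and gluing shows that the process is mean-field optimal. Any copy of $(X,u)$ can be extended to carry $\zeta$.

Let $(X_t,v)$ have excess $e$ and costate $P'$. By (15) and (5), for every bounded $H$,

$$\mathbb E\,\zeta\cdot H-M\|H\|_2^2\le J_t(X_t+H,v)-J_t(X_t,u)\le e+\mathbb E\,P'_t\cdot H+C\|H\|_2^2 .$$

Optimising in $H$ gives $\|\zeta-P'_t\|_2^2\le4(M+C)e$. The case $v=u$ shows that $\zeta=P_t$. Now apply (7) with $s_0=t$ and $\bar Z=Z$. ∎

**Part 1.** Take $M=\rho_0/\varepsilon$, and let $(Y_0,X_t,u)$ be the minimiser from Lemma 6. Minimality gives (15) with $\zeta=2M(Y_0-X_t)$. By Lemma 7, $\nu=\operatorname{Law}X_t$ has the required properties.

**Part 2.** Uniqueness follows from (11) with $Y=X_t$. Regularity passes to later times because (QG) does.

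By Lemma 4 at time $s$, the control $u^\gamma_s$ is a $C\Lambda$-Lipschitz function of $x^\gamma_s$ on $S$. Extend each component by

$$\inf_{\gamma\in S}\big\{(u_s^\gamma)_i+C\Lambda|x-x_s^\gamma|\big\}$$

and project onto $U$. The result is continuous, because the paths are uniformly Lipschitz in time.

**Part 3.** By Lemma 4, $P_t=p(t,\mu,X_t)$ for a Lipschitz map $p(t,\mu,\cdot)$. Realise $\pi$ as the law of $(X_t,Y)$, on a space that also carries an optimal process from $Y$. Then use (9) and (10).

**Part 4.** We always have $\mathcal V\le V^N$ at empirical measures. By Lemma 4, the optimal process from a regular point is a function of $X_t$. If $\mu$ is empirical, this process therefore has a copy on $\Omega_N$, and equality follows.

Now let $v$ be an optimal $N$-agent control from arbitrary $y_1,\dots,y_N$. Couple a uniform index $\iota$ with $(X,u)$ so that $Y=y_\iota$ satisfies

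$$\|Y-X_t\|_2=W_2(\mu^N_t,\mu)=:\delta .$$

The set $S$ is compact, and its initial points fill $\operatorname{supp}\mu$. Let $\hat v^i$ and $\hat q^i$ be the components of a path in $S$ whose initial point is nearest to $y_i$. For $i=\iota$, this point is within $2|Y-X_t|$ of $X_t$. So (12) gives

$$\|\hat v^\iota-u\|+\|\hat q^\iota-q\|\le C\Lambda\delta .$$

Since $\hat v$ is an $N$-agent control, (5) and (8) give

$$J_t(Y,v^\iota)\le J_t(Y,\hat v^\iota)\le J_t(X_t,u)+\mathbb E\,P_t\cdot(Y-X_t)+C\Lambda^2\delta^2 .$$

Comparing with (9) gives $\|v^\iota-u\|^2\le C\Lambda^3\delta^2$. Then (3) gives the stated bound. ∎

## 6. Proof of Theorem B

Quadratic growth is an $L^2$ property, while the cost is in general not twice Fréchet differentiable on $L^2$. In addition, a sample from $\mu$ need not be $W_\infty$-close to $\mu$. We deal with the first difficulty by pointwise second-order estimates, and with the second by a randomised coupling.

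Fix a $\Lambda$-regular pair $(t,\mu)$, and let $\mu_T$ be the terminal law of its optimal process. Constants may now depend on $(t,\mu)$.

### 6.1 Extremals parametrised by their endpoint

For $\xi\in L^\infty(\Omega;\mathbb R^n)$, let $Z(\xi)=(X(\xi),P(\xi))$ solve

$$\dot Z=\mathbb F(s,Z),\qquad Z_T=(\xi,\Gamma(\xi)),$$

and put $u(\xi)=a(q(\xi))$. Since $U$ is compact, the solution exists on $[0,T]$ and $|P|\le\rho_0$. Its law depends only on the law of $\xi$. Every optimal process has this form. By (2), $|Z_s(\xi)-Z_s(\xi')|\le C[\xi-\xi']$.

Under (H2), $\mathbb F$ is $C^1$ for the $L^\infty$ norm near $\{|P|\le\rho_0\}$, and on that set

$$|D\mathbb F(Z)W|\le C(|W|+\|W\|_1),\qquad|(D\mathbb F(Z)-D\mathbb F(Z'))W|\le C[Z-Z'][W]. \tag{16}$$

To verify this, note that $\mathbb F$ is a composition of maps of two kinds: pointwise $\mathcal C^{1,1}$ functions of a random variable and its law, and averages of such functions over an independent copy. Their derivatives are sums of terms $\mathsf cW$ and $\tilde{\mathbb E}[\mathsf c\tilde W]$. Each coefficient $\mathsf c$ is bounded, and Lipschitz in the sample points and the law. For such terms, (16) follows from the Cauchy–Schwarz inequality. The estimates are preserved under composition, because

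$$\|[H][W]\|_1\le4\|H\|_2\|W\|_2 .$$

The map $\Gamma$ satisfies the same estimates.

Thus $\xi\mapsto Z_s(\xi)$ is $C^1$ on $L^\infty$. Applying (2) with $p=1$ to the linearised equation gives

$$|DZ_s(\xi)w|+|\partial_sDZ_s(\xi)w|\le C[w],\qquad|(DZ_s(\xi)-DZ_s(\xi'))w|\le C[\xi-\xi'][w]. \tag{17}$$

Let $\Phi_s(\xi)=J_s(X_s(\xi),u(\xi))$. By (5) and (8),

$$D\Phi_s(\xi)w=\mathbb E\,P_s(\xi)\cdot DX_s(\xi)w. \tag{18}$$

For bounded $w$, put $H=X_s(\xi+w)-X_s(\xi)$ and define

$$B_s(\xi,w)=\Phi_s(\xi+w)-\Phi_s(\xi)-\mathbb E\,P_s(\xi)\cdot H+M\|H\|_2^2 .$$

Here $M=C\Lambda+1$, with $C$ the constant in (9). We need three estimates, each valid on every probability space.

First, if $\xi^*\sim\mu_T$, then

$$B_t(\xi^*,w)\ge c\|w\|_2^2. \tag{19}$$

Indeed, $Z(\xi^*)$ is a copy of the regular process. So (9) bounds $B_t(\xi^*,w)$ below by $\|H\|_2^2+\|u(\xi^*+w)-u(\xi^*)\|^2/(2\Lambda)$. By (3), this controls the difference $w$ of the terminal states.

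Second, (18) gives

$$B_s(\xi,w)=\int_0^1\!\!\int_0^\theta\mathbb E\big[DP_s(\xi+\theta'w)w\cdot DX_s(\xi+\theta w)w\big]\,d\theta'd\theta+M\Big\|\int_0^1DX_s(\xi+\theta w)w\,d\theta\Big\|_2^2 .$$

By (17), therefore,

$$|B_s(\xi,w)-B_t(\xi',w)|\le C\big(\|[\xi-\xi'][w]\|_2+|s-t|\,\|w\|_2\big)\|w\|_2. \tag{20}$$

Third, the derivative of $B_s(\xi,\cdot)$ at $w$ in a direction $k$ is

$$\mathbb E\big[(P_s(\xi+w)-P_s(\xi)+2MH)\cdot DX_s(\xi+w)k\big],$$

which is at most $C\|w\|_2\|k\|_2$ in modulus. Hence

$$|B_s(\xi,w)-B_s(\xi,w')|\le C(\|w\|_2+\|w'\|_2)\,\|w-w'\|_2. \tag{21}$$

None of these estimates requires $w$ to be small. This is what yields global optimality below.

### 6.2 Nearby extremals are global minimisers

**Proposition 8.** *There are $\delta_1>0$ and $\Lambda'$ with the following property. If $|s-t|+\mathfrak d(\operatorname{Law}\xi\,|\,\mu_T)<\delta_1$, then $(X(\xi),u(\xi))$ is mean-field optimal from time $s$, and all its copies satisfy* (QG) *with constant $\Lambda'$.*

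*Proof.* Fix $\eta\in(0,\frac12)$, to be chosen below, and put $\nu=\operatorname{Law}\xi$. Take finitely many Lipschitz functions $\chi_i\ge0$ such that

- $\sum\chi_i\le1$, with equality near $\operatorname{supp}\mu_T$;
- $\operatorname{diam}\operatorname{supp}\chi_i\le\eta$ and $\mu_T(\chi_i)>0$.

If $\delta_1\le\eta$ is small enough, then $\sum\chi_i=1$ on $\operatorname{supp}\nu$, and $(1-\eta)\nu(\chi_i)\le\mu_T(\chi_i)$ for all $i$. Consider the measure

$$\pi=(1-\eta)\sum_i\frac{(\chi_i\nu)\otimes(\chi_i\mu_T)}{\mu_T(\chi_i)}.$$

Its first marginal is $(1-\eta)\nu$, its second marginal is at most $\mu_T$, and it is concentrated on pairs at distance at most $\eta$.

Let $w$ be any bounded random variable on the space of $\xi$. Enlarge the space by an event $A$ of probability $\eta$ that is *independent of* $(\xi,w)$. On $A^c$, draw $\xi^*$ from the conditional law of $\pi$ given $\xi$. On $A$, draw it from the normalised remaining part of $\mu_T$. Then

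$$\xi^*\sim\mu_T,\qquad|\xi-\xi^*|\le\eta\ \text{ on }A^c,\qquad\|\xi-\xi^*\|_2\le C\sqrt\eta .$$

Put $w'=1_{A^c}w$. By independence, $\|w-w'\|_2=\sqrt\eta\,\|w\|_2$. Since $w'$ vanishes on $A$, we also have $\|[\xi-\xi^*][w']\|_2\le C\sqrt\eta\,\|w\|_2$. Using (21), (20) and (19) in turn,

$$B_s(\xi,w)\ge B_t(\xi^*,w')-C\sqrt\eta\,\|w\|_2^2\ge\big(c(1-\eta)-C\sqrt\eta\big)\|w\|_2^2 .$$

Choose $\eta$ so that the right side is nonnegative. Then $B_s(\xi,w)\ge0$ for every bounded $w$, on every space.

Now let $(Y,v)$ be any process from time $s$. Enlarge the space so that it carries a mean-field optimal process starting at $Y$. This process is $Z(\xi')$ for some bounded $\xi'$. Since $B_s(\xi,\xi'-\xi)\ge0$,

$$J_s(Y,v)\ge\Phi_s(\xi')\ge\Phi_s(\xi)+\mathbb E\,P_s(\xi)\cdot(Y-X_s(\xi))-M\|Y-X_s(\xi)\|_2^2 .$$

This is (15), and Lemma 7 completes the proof. ∎

### 6.3 Openness and the Hamilton–Jacobi equation

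**Part 1.** Take any mean-field optimal process from $(s,\nu)$, with path support $S'$ and terminal law $\nu_T$. Apply Lemma 4 at time $\max(s,t)$, and recall that paths are uniformly Lipschitz. On the common time interval,

$$\|\gamma-\gamma'\|_\infty\le C\big(|x^\gamma_t-x^{\gamma'}_s|+W_2(\mu,\nu)+|s-t|\big)\qquad(\gamma\in S,\ \gamma'\in S'). \tag{22}$$

For each $\gamma'\in S'$, choose $\gamma\in S$ with nearest initial point. Then (22) bounds the distance from any point of $\operatorname{supp}\nu_T$ to $\operatorname{supp}\mu_T$. Integrating (22) against a coupling that is optimal for the initial laws bounds $W_2(\nu_T,\mu_T)$. Together,

$$\mathfrak d(\nu_T|\mu_T)\le C\big(\mathfrak d(\nu|\mu)+|s-t|\big).$$

For small $\delta$, Proposition 8 applies to this process.

**Part 2.** Denote the integral in the statement by $\mathcal H(t,\mu)$. For $s>t$,

$$\mathcal V(t,\mu)=\mathbb E\int_t^s(\psi(u)+\ell)\,dr+\mathcal V(s,\mu_s).$$

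Theorem A(3) at $(s,\mu_s)$ gives

$$\mathcal V(s,\mu)=\mathcal V(s,\mu_s)+\mathbb E\,P_s\cdot(X_t-X_s)+O((s-t)^2).$$

Since $u=a(q)$, it follows that

$$\mathcal V(s,\mu)-\mathcal V(t,\mu)=-(s-t)\mathcal H(t,\mu)+o(s-t),$$

uniformly over $\Lambda'$-regular points. For $s<t$, apply the same formula at $(s,\mu)$, which is $\Lambda'$-regular by part 1. Finally, $\mathcal H(s,\mu)\to\mathcal H(t,\mu)$ as $s\to t$, by (22).

### 6.4 Propagation of chaos

We use a standard estimate. Let $m^N$ be the empirical measure of independent samples $\xi_i$ from a compactly supported law $m$, and let $\varphi\in\mathcal C^{1,1}$. Then

$$\mathbb E\,|\varphi(s,x,m^N)-\varphi(s,x,m)|^2\le C/N. \tag{23}$$

Indeed, resampling one point changes $\varphi$ by $O(1/N)$, so the variance is $O(1/N)$ by the Efron–Stein inequality. For the bias, write the difference as

$$\frac1N\sum_i\int_0^1G\big(m+\theta(m^N-m),\xi_i\big)\,d\theta,\qquad G(m',y)=\delta\varphi(m',y)-\int\delta\varphi(m',\cdot)\,dm .$$

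The function $G$ is $W_1$-Lipschitz in $m'$. Resampling $\xi_i$ in the first argument changes the $i$-th term by $O(1/N)$ and makes its mean zero. So the bias is $O(1/N)$. By resampling again, (23) also holds when the space variables are one or two of the sample points.

**Part 3.** For each realisation, regard the independent copies $Z=(Z^i)_{i\le N}$ as a path of random variables on $\Omega_N$. On that space,

$$\dot Z=\mathbb F(s,Z)+r_s,\qquad P_T=\Gamma(X_T)+r',\qquad \mathbb E\|r_s\|_2^2+\mathbb E\|r'\|_2^2\le C/N .$$

Here $\|\cdot\|_2$ is the norm on $\Omega_N$, and $\mathbb E$ averages over the realisation. To obtain the bound, first replace the empirical law by $\mu_s$ in the data and their derivatives, using (23). What remains for agent $i$ is, up to one term of size $O(1/N)$, an average of bounded terms that are independent and centred given $Z^i$.

Let $\hat Z$ be the extremal on $\Omega_N$ with terminal state $(X^i_T)_{i\le N}$, and let $\hat u$ be its control. By (2) and (23),

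$$\mathbb E\Big[\big\|\sup_s|\hat Z_s-Z_s|\big\|_2^2+\|\hat u-u\|^2\Big]\le C/N. \tag{24}$$

The samples $X^i_T$ lie in $\operatorname{supp}\mu_T$. Apply Hoeffding's inequality to the cells of a fine finite partition of this set. It shows that the event

$$\mathcal G=\Big\{\mathfrak d\Big(\tfrac1N\textstyle\sum_i\delta_{X^i_T}\,\Big|\,\mu_T\Big)<\delta_1\Big\}$$

has probability at least $1-Ce^{-cN}$.

On $\mathcal G$, Proposition 8 shows that $\hat Z$ is optimal on $\Omega_N$ and satisfies (QG) with constant $\Lambda'$. By (11), every $N$-agent optimum from $(X^i_t)$ is within $C\|\hat X_t-X_t\|_2$ of it. Off $\mathcal G$, the quantities to be estimated are bounded. Together with (24), this proves the first assertion.

The same concentration bound at time $t$, with part 1 and Theorem A(4), proves the second. ∎

## 7. Sharpness

In all three examples $U=\mathbb R$, $\psi=u^2/2$ and $\ell=0$. The agents do not interact, so a process is optimal exactly when almost every agent is optimal.

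**Example 1: for $C^\infty$ data, the exponent $1/2$ fails on a whole time interval.** Let $h(y)=e^{-1/y}$ for $y>0$, and $h(y)=0$ otherwise. On $[0,2]$, consider

$$\dot x=h(y)u,\qquad\dot y=1,\qquad\mu_0\text{ uniform on }[-1,1]\times[-1,0].$$

This is a selective control with label $y$, as in [1]. The mechanism is related to the branching geodesics of [16].

Put $w(y)=\int_0^2h(y+s)^2ds$. For $y\in[-1,0]$, it lies in $[w_0,2]$ for some $w_0>0$. Let $g(x)=-\chi(x)|x|$, where $\chi\in C_c^\infty(\mathbb R\setminus\{0\};[0,1])$ equals $1$ for $w_0\le|x|\le3$. Then (Sm) holds.

An agent that moves from $x$ to $z$ pays at least

$$\frac{(z-x)^2}{2w}-|z|\ \ge\ -|x|-\frac w2 .$$

For $x\neq0$, this bound is attained only by $u_s=\operatorname{sign}(x)h(y_s)$. So the optimal process is unique.

Fix $\tau\in(0,1]$. For $0<s\le\tau$, the path support contains two paths with states $(\pm\int_0^sh^2,\,s)$ and controls $\pm h(s)$ at time $\tau$. The states are at most $2s\,h(s)^2$ apart. The $\frac12$-Hölder quotient is therefore at least $\sqrt{2/s}$, which is unbounded as $s\to0$.

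Thus the optimal feedback is not $\frac12$-Hölder at any time in $(0,1]$, and the optimal flow stays outside $\mathcal O$ during that interval. In particular, (An) cannot be replaced by (Sm) in Theorem C(3).

**Example 2: under (H1), the exponent $1/3$ is optimal.** On $[0,2]$, take $\dot x=(t-1)_+u$. Let $\mu_0$ be uniform on $[-1,1]$, and let $g$ be as above with $w_0=1/3$. The same computation gives the controls $\pm s$ at the points $\pm s^3/3$ at time $1+s$. No exponent above $1/3$ holds locally uniformly in time.

**Example 3: the initial layer and the topology.** On $[0,1]$, take $\dot x=t^ku$ and $g=M\cos x$, with $M>2k+1$. These data are analytic. An agent starting at $0$ chooses its endpoint by minimising $(2k+1)z^2/2+M\cos z$, which has a pair of minimisers $\pm z\ne0$.

Their equal mixture is optimal for $\mu_0=\delta_0$. Its feedback has Lipschitz constant $(2k+1)\tau^{-k-1}$ at time $\tau$. So the blow-up in Theorem C(3) occurs, and $\kappa$ must depend on the data.

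Finally, replace $U$ by a large compact interval, so that Theorem B applies. Every measure with an atom at $0$ has several optimal processes from time $0$. Such measures are $W_p$-dense for every finite $p$. Hence $W_\infty$ cannot be replaced by any $W_p$ with $p<\infty$ in Theorem B(1).
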